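\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\bm{A}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\QED}{\hfill\textit{Q.E.D.}}

\begin{document}

\title{\bf Equilibrium Characteristics Design:\\
\Large A Short Proof of the Classification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{miyashita} classifies the equilibria of a Cournot oligopoly in which
firms choose both outputs and product characteristics. This paper gives a
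shorter, self-contained proof of the full classification, including all
existence conditions and output formulas. Outputs are eliminated at the start,
which leaves a single test on designs from which every equilibrium can be read
off. Differentiated designs are then built by bending a chain of segments
through the same angle at each joint. The welfare rankings also admit short
proofs, and two of them come out in stronger form.
\end{abstract}

\section{Introduction}

A firm that designs its product also chooses how closely it competes with its
rivals. Which designs can be sustained in equilibrium? When do firms spread
out, and when do they line up?

Theorem~1 of \citet{miyashita} answers these questions for the hedonic demand
system of \citet{pellegrino}. In every equilibrium, either the firms jointly
supply the consumer's ideal bundle of common characteristics, or each product
points directly toward or away from that ideal. Both families have explicit
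outputs and existence conditions. Moreover, some equilibrium always exhibits
product differentiation, product concentration, or dominant-firm polarization.

This paper reproves that theorem, together with the two propositions on which
its statement rests. The argument is simpler in two respects.

First, we eliminate outputs before distinguishing any cases
(Lemma~\ref{lem_test}). The original proof works with conditions that couple
designs and outputs. It solves a linear system for collinear designs,
substitutes the solution into a constraint, and uses a further argument with two
cases to identify the line on which the products lie. Once outputs are removed,
each of these steps takes a sentence.

Second, we construct differentiated designs by one application of the
intermediate value theorem (Lemma~\ref{lem_polygon}). The task is to close a
polygon with given side lengths. The original proof sorts the sides into three
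groups by an iterative rebalancing procedure and forms a triangle by the law of
cosines. Another lemma then shows that the result is not flat for generic
parameters. We instead turn each side through a common angle. This needs no
grouping, and the polygon is not flat whenever the polygon inequalities are
strict. The existence claim does require the nongeneric parameters to be
covered; see Example~\ref{ex_square}.

As a supplement, Theorem~\ref{thm_welfare} recovers the welfare comparisons in
Theorems~2--4 of \citet{miyashita}. It removes the side conditions from his
Theorem~3 and replaces the sufficient condition in his Theorem~4 with a
necessary and sufficient one. The classification does not depend on this part.

\paragraph{Related Literature.}
The model and the classification are due to \citet{miyashita}, whose proof is
the only earlier one we know. We retain his best-response calculation and his
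division of equilibria according to whether a vector common to all firms
vanishes. The view of products as bundles of characteristics goes back to
\citet{lancaster}. \citet{rodrigues} studies a different design game with linear
demand, in which price competition follows the choice of characteristics.

Our tools are standard. Summing individual optimality conditions to solve for an
aggregate is the usual method for aggregative games \citep{anderson}. The
condition for closing a polygon is classical and also describes the reach of a
robot arm \citep[Chapter~8]{orourke}. The estimate used in our proof of it is
Abel's summation by parts. For fixed products, \citet{chang} compare Cournot
duopoly with two-product monopoly and show that strong asymmetry can favor
monopoly.

\paragraph{Organization.}
Section~\ref{sec_model} describes the game, and Section~\ref{sec_design}
presents the polygon lemma. Section~\ref{sec_eq} classifies the equilibria, and
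Section~\ref{sec_welfare} compares their welfare. The appendix contains all
proofs, none of which invokes a result from the works cited above.

\section{Model}\label{sec_model}

There are $n\ge2$ firms and $m\ge2$ common characteristics.\footnote{The
assumption $m\ge2$ is implicit in \citet{miyashita}, and
Example~\ref{ex_square} shows that it is needed. The proof of
Theorem~\ref{thm_eq} also applies unchanged when $n=1$.}
Write $\|\cdot\|$ for the Euclidean norm. The parameters are a weight
$\alpha>0$, the consumer's ideal vector $\bbeta\in\R^m$ with $\|\bbeta\|=1$, and
a vector $\bgamma\in\R^n$ of \emph{standalone values} $\gamma_i>0$.

Firms move simultaneously. Firm $i$ selects a unit vector $\ba_i\in\R^m$ and an
output $q_i\ge0$, and earns
\begin{equation}\label{profit}
\Pi_i=q_i\bigl(\gamma_i+\alpha\,\ba_i^\top\bd_i\bigr)-(1+\alpha)q_i^2,
\qquad\text{where}\quad \bd_i=\bbeta-\sum_{j\ne i}q_j\ba_j .
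\end{equation}
A \emph{design} is a matrix $\bA=[\ba_1\ \cdots\ \ba_n]$ with unit columns. An
\emph{equilibrium} is a pure-strategy Nash equilibrium $(\bA,\bq)$.

A design exhibits \emph{product differentiation} if its rank is at least two,
and \emph{product concentration} if all its columns are equal. It exhibits
\emph{dominant-firm polarization} if one firm with the largest standalone value
chooses $\bbeta$ and every other firm chooses $-\bbeta$. We abbreviate
\[
R=\sum_{i}\gamma_i,\qquad r=2\max_i\gamma_i-R,\qquad
\tau=2+\alpha,\qquad D=\tau+n\alpha,\qquad K=\frac{D}{2(1+\alpha)}\ge1 .
\]

\section{Feasible Characteristics Design}\label{sec_design}

The only geometric question that arises is whether segments of lengths
$\gamma_1,\ldots,\gamma_n$, placed end to end, can reach a given multiple of
$\bbeta$.

\begin{lemma}\label{lem_polygon}
Let $\ell>0$. A design with $\bA\bgamma=\ell\bbeta$ exists if and only if
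$r\le\ell\le R$. If $r<\ell<R$, it can be chosen to have rank two.
\end{lemma}

To picture the construction, set aside the longest of the $n+1$ segments of
lengths $\ell,\gamma_1,\ldots,\gamma_n$. Chain the others in decreasing order
and turn by the same angle at every joint. When the angle is zero, the distance
between the ends of the chain is at least the length set aside. When it is
$120^\circ$, the chain spirals inward and the distance is at most that length.
At some angle in between, the segment set aside fits exactly.

\section{Cournot Oligopoly}\label{sec_eq}

For each design, define the vector
\[
\bz(\bA)=\frac{\tau\bbeta-\bA\bgamma}{D},
\]
which does not involve outputs. It determines whether the design can be part of
an equilibrium.

\begin{lemma}\label{lem_test}
A design $\bA$ and a vector $\bq\in\R^n$ form an equilibrium if and only if
there is $\bm t\in\R^n$ such that, for every $i$,
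\begin{equation}\label{test}
\text{\rm(a)}\ \ t_i\ba_i=\bz(\bA),\qquad
\text{\rm(b)}\ \ \gamma_i+2(1+\alpha)t_i\ge0,\qquad
\text{\rm(c)}\ \ \tau q_i=\gamma_i+\alpha t_i .
\end{equation}
In that case, $\bbeta-\bA\bq=\bz(\bA)$.
\end{lemma}

Nothing remains to be solved in \eqref{test}. Given a design, (a) supplies the
numbers $t_i$ if they exist, (b) tests them, and (c) reports the outputs.

\subsection{Two Families of Equilibria}

The next two results are Propositions~3 and~4 of \citet{miyashita}, with the
assertion about rank added. The first is the case $\bz(\bA)=\bm0$.

\begin{proposition}\label{prop_D}
Every profile satisfying
\begin{equation}\label{profile_D}
\bq=\bgamma/\tau,\qquad \bA\bq=\bbeta
\end{equation}
is an equilibrium. Such a profile exists if and only if $r\le\tau\le R$. If
$r<\tau<R$, it can be chosen to exhibit product differentiation.
\end{proposition}

The second concerns designs on the line through $\bbeta$. A minimum over the
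empty set is read as $+\infty$.

\begin{proposition}\label{prop_CP}
Let $\bsigma\in\{-1,1\}^n$. An equilibrium with $\ba_i=\sigma_i\bbeta$ for all
$i$ exists if and only if
\begin{equation}\label{cond_CP}
\tau-K\min_{i:\,\sigma_i=-1}\gamma_i\ \le\ \bsigma^\top\bgamma\ \le\
\tau+K\min_{i:\,\sigma_i=1}\gamma_i .
\end{equation}
Its output profile is unique and equals
\begin{equation}\label{profile_CP}
\bq=\frac{\bgamma}{\tau}-\frac{\alpha(\bsigma^\top\bgamma-\tau)}{\tau D}\,\bsigma .
\end{equation}
\end{proposition}

\subsection{Existence and Completeness}

We can now state the main result, Theorem~1 of \citet{miyashita}.

\begin{theorem}\label{thm_eq}
Every equilibrium is one of those described in Propositions~\ref{prop_D}
and~\ref{prop_CP}. For all $(\alpha,\bbeta,\bgamma)$, some equilibrium exhibits
product differentiation, product concentration, or dominant-firm polarization.
\end{theorem}

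The following example shows why Lemma~\ref{lem_polygon} keeps track of rank.

\begin{example}\label{ex_square}
Let $n=3$, $\alpha=1$, and $\bgamma=(3,3,3)^\top$, so that $\tau=3$ and $K=3/2$.
By \eqref{cond_CP}, concentration on $\bbeta$ would require $9\le15/2$,
concentration on $-\bbeta$ would require $-3/2\le-9$, and dominant-firm
polarization would require $-3/2\le-3$. Only differentiation is left, so the
existence claim would fail for $m=1$. The polygon to be closed has four sides of
length $3$. Grouping them into a triangle gives sides $6,3,3$, and hence a design
of rank one. Turning through a common angle gives a square, and hence a design
of rank two.
\end{example}

\section{Welfare Implications}\label{sec_welfare}

Total surplus in the model is
\[
\Omega(\bA,\bq)=\tfrac12\bigl(\alpha+\|\bgamma\|^2-L(\bA,\bq)\bigr),
\qquad\text{where}\quad
L(\bA,\bq)=\alpha\|\bbeta-\bA\bq\|^2+\|\bgamma-\bq\|^2 .
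\]
A monopolist chooses $(\bA,\bq)$ to maximize $\sum_i\Pi_i$. Summing
\eqref{profit} gives $\sum_i\Pi_i=\frac12\Omega(\bA,2\bq)$, so the monopolist
minimizes $L(\bA,2\bq)$. Let $\Omega^\ddagger$, $\Omega^{\rm d}$, and
$\Omega^{\bsigma}$ denote surplus under monopoly and in the equilibria of
Propositions~\ref{prop_D} and~\ref{prop_CP}, respectively. Product concentration
corresponds to $\bsigma=\one=(1,\ldots,1)^\top$.

\begin{theorem}\label{thm_welfare}
The following rankings hold.
\begin{enumerate}[\rm i).]
\item If $r\le1$ and $\tau\le R$, then $\Omega^{\rm d}<\Omega^\ddagger$ if and
only if $\|\bgamma\|>\tau/\sqrt{4+3\alpha}$.
\item If $R\le1$, then $\Omega^{\one}>\Omega^\ddagger$.
\item Whenever both equilibria exist, $\Omega^{\rm d}-\Omega^{\bsigma}$ has the
sign of $(\bsigma^\top\bgamma-\tau)(\bsigma^\top\bgamma-s_0)$, where
\[
s_0=\tau\cdot\frac{n\alpha+\tau^2}{2(1+\alpha)D+n\alpha+\tau^2}\in(0,\tau).
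\]
\end{enumerate}
\end{theorem}

Part i) is Theorem~2 of \citet{miyashita}. Part ii) is his Theorem~3 without the
requirement that $\alpha$ or $n$ be large or that the standalone values have
small variance. Part iii) sharpens his Theorem~4, whose lower threshold is the
smaller number obtained by deleting both occurrences of $\tau^2$ from $s_0$. In
particular, $\Omega^{\rm d}>\Omega^{\bsigma}$ when $\bsigma^\top\bgamma\le0$,
and $\Omega^{\rm d}\ge\Omega^{\one}$ with equality only when $R=\tau$.

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem_polygon}}

The condition $r\le\ell\le R$ says that none of the numbers
$\ell,\gamma_1,\ldots,\gamma_n$ exceeds the sum of the others. It is necessary
by the triangle inequality.

Conversely, assume the condition and list these numbers as
$\ell_0\ge\ell_1\ge\cdots\ge\ell_n$. Put $\ell_{n+1}=0$ and
$P(\theta)=\sum_{k=1}^n\ell_ke^{\mathrm ik\theta}$. Then $|P(0)|\ge\ell_0$. For
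$\omega=e^{2\pi\mathrm i/3}$, each sum $\omega+\cdots+\omega^k$ equals $\omega$,
$-1$, or $0$, so
\[
|P(2\pi/3)|
=\Bigl|\sum_{k=1}^n(\ell_k-\ell_{k+1})(\omega+\cdots+\omega^k)\Bigr|
\le\ell_1\le\ell_0 .
\]
Hence $|P(\theta)|=\ell_0$ for some $\theta\in[0,2\pi/3]$. The plane vectors
$-P(\theta),\ell_1e^{\mathrm i\theta},\ldots,\ell_ne^{\mathrm in\theta}$ sum to
zero and have lengths $\ell,\gamma_1,\ldots,\gamma_n$ in some order. Place the
plane in $\R^m$ by a linear isometry that sends the vector corresponding to
$\ell$ to $-\ell\bbeta$, and call the images of the others $\gamma_i\ba_i$. Then
$\bA\bgamma=\ell\bbeta$.

If $r<\ell<R$, then $|P(0)|>\ell_0$, so $0<\theta\le2\pi/3$. Thus
$\ell_1e^{\mathrm i\theta}$ and $\ell_2e^{2\mathrm i\theta}$ span the plane. The
images of all $n+1$ vectors lie in the column space of $\bA$, so its rank is
two. \QED

\subsection*{Proof of Lemma~\ref{lem_test}}

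Since $\gamma_i>0$, firm $i$ can earn a positive profit, so any best response
has $q_i>0$. Maximizing \eqref{profit} over $\ba_i$ and then over $q_i$ shows
that $(\ba_i,q_i)$ is a best response exactly when
\[
\bd_i=\|\bd_i\|\,\ba_i\qquad\text{and}\qquad
2(1+\alpha)q_i=\gamma_i+\alpha\|\bd_i\| .
\]
The second equation itself implies $q_i>0$. Now use
$\bd_i=\bbeta-\bA\bq+q_i\ba_i$ and write $\|\bd_i\|=q_i+t_i$. Then $(\bA,\bq)$
is an equilibrium exactly when some $\bm t$ satisfies, for every $i$,
\[
\text{(a$'$)}\ \ t_i\ba_i=\bbeta-\bA\bq,\qquad
\text{(b$'$)}\ \ q_i+t_i\ge0,\qquad
\text{(c)}\ \ \tau q_i=\gamma_i+\alpha t_i .
\]
Assume (c). Then $\tau(q_i+t_i)=\gamma_i+2(1+\alpha)t_i$, so (b$'$) is
equivalent to (b). Under either (a) or (a$'$), the vectors $t_i\ba_i$ have a
common value $\bm y$. Multiplying (c) by $\ba_i$ and summing gives
$\tau\bA\bq=\bA\bgamma+n\alpha\bm y$, that is,
\[
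\tau(\bbeta-\bA\bq-\bm y)=D\bigl(\bz(\bA)-\bm y\bigr).
\]
Hence (a) and (a$'$) are equivalent, and together they give
$\bbeta-\bA\bq=\bz(\bA)$. \QED

\subsection*{Proof of Proposition~\ref{prop_D}}

Condition \eqref{profile_D} says that $\bq=\bgamma/\tau$ and
$\bA\bgamma=\tau\bbeta$, which is \eqref{test} with $\bm t=\bm0$. The other
claims are Lemma~\ref{lem_polygon} with $\ell=\tau$. \QED

\subsection*{Proof of Proposition~\ref{prop_CP}}

For this design, (a) says that $t_i=\sigma_i(\tau-\bsigma^\top\bgamma)/D$. Then
(b) reads $\sigma_i(\bsigma^\top\bgamma-\tau)\le K\gamma_i$ for all $i$, which
is \eqref{cond_CP}, and (c) is \eqref{profile_CP}. \QED

\subsection*{Proof of Theorem~\ref{thm_eq}}

Take any equilibrium. If $\bz(\bA)=\bm0$, then $\bm t=\bm0$ by (a), and
\eqref{profile_D} holds. Otherwise, (a) puts every $\ba_i$ on the line spanned
by $\bz(\bA)$. That line then contains $\tau\bbeta=D\bz(\bA)+\bA\bgamma$, so
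$\ba_i=\pm\bbeta$ for every $i$, and Proposition~\ref{prop_CP} applies.

We turn to existence. If $r<\tau<R$, Proposition~\ref{prop_D} gives product
differentiation. If $R\le\tau$, then $\bsigma=\one$ satisfies \eqref{cond_CP},
which gives product concentration. If $r\ge\tau$, take $\sigma_i=1$ for one firm
$i$ with the largest standalone value and $\sigma_j=-1$ for the others. Then
$\tau\le r=\bsigma^\top\bgamma\le\gamma_i\le K\gamma_i$, so \eqref{cond_CP}
holds, which gives dominant-firm polarization. \QED

\subsection*{Proof of Theorem~\ref{thm_welfare}}

We attach the same superscripts to $L$ as to $\Omega$. By \eqref{profile_D},
$L^{\rm d}=(1+\alpha)^2\|\bgamma\|^2/\tau^2$.

\medskip
i). By Lemma~\ref{lem_polygon} with $\ell=1$, the monopolist can attain
$L(\bA,2\bq)=0$. Every monopoly optimum therefore has $\bq=\bgamma/2$ and
$\bA\bq=\bbeta/2$, so $L^\ddagger=(\alpha+\|\bgamma\|^2)/4$. The claim follows
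from
\[
L^{\rm d}-L^\ddagger
=\frac{\alpha}{4\tau^2}\bigl((4+3\alpha)\|\bgamma\|^2-\tau^2\bigr).
\]

\medskip
ii). Put $\varepsilon=(1-R)/(1+n\alpha)\ge0$. Completing squares gives
\[
L(\bA,\bq)-\alpha\varepsilon(1-R)
=\alpha\|(1-\varepsilon)\bbeta-\bA\bq\|^2
+\|\bq-\bgamma-\alpha\varepsilon\one\|^2
+2\alpha\varepsilon\sum_iq_i(1-\ba_i^\top\bbeta).
\]
The three terms on the right are nonnegative. The entries of
$\bgamma+\alpha\varepsilon\one$ are positive and sum to $1-\varepsilon$, so all
three terms vanish exactly when $\bq=\bgamma+\alpha\varepsilon\one$ and
$\ba_i=\bbeta$ for every $i$. The monopolist thus chooses this design and the
strictly positive outputs $\bq^\ddagger=(\bgamma+\alpha\varepsilon\one)/2$. Since
$R\le\tau$, the same design is part of an equilibrium, with outputs
$\bq^{\rm c}$.

Fix this design and set $\bm\psi=\bgamma+\alpha\one$,
$\bm\Sigma=\bm I+\alpha\one\one^\top$, and $\lambda=1+\alpha$. Then
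$\Omega=\bm\psi^\top\bq-\frac12\bq^\top\bm\Sigma\bq$, and the first-order
conditions of the monopolist and of the firms are
\[
2\bm\Sigma\bq^\ddagger=\bm\psi=(\bm\Sigma+\lambda\bm I)\bq^{\rm c}.
\]
Hence $\bm h=\bq^{\rm c}-\bq^\ddagger$ satisfies
$(\bm\Sigma+\lambda\bm I)\bm h=(\bm\Sigma-\lambda\bm I)\bq^\ddagger$, and the
gradient of $\Omega$ is $\lambda\bq^{\rm c}$ at $\bq^{\rm c}$ and
$\bm\Sigma\bq^\ddagger$ at $\bq^\ddagger$. Because $\Omega$ is quadratic,
\begin{align*}
2(\Omega^{\one}-\Omega^\ddagger)
&=\bm h^\top(\lambda\bq^{\rm c}+\bm\Sigma\bq^\ddagger)
=\lambda\|\bm h\|^2+\bm h^\top(\bm\Sigma+\lambda\bm I)\bq^\ddagger\\
&=\lambda\|\bm h\|^2+\alpha\sum_{i}\sum_{j\ne i}q_i^\ddagger q_j^\ddagger>0 .
\end{align*}

\medskip
iii). Put $s=\bsigma^\top\bgamma$ and $u=(s-\tau)/D$. Lemma~\ref{lem_test} gives
$\bbeta-\bA\bq=-u\bbeta$, and \eqref{profile_CP} gives
$\tau(\bgamma-\bq)=(1+\alpha)\bgamma+\alpha u\bsigma$. Therefore
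\[
L^{\bsigma}-L^{\rm d}
=\frac{\alpha u}{\tau^2}\bigl[\,2(1+\alpha)s+(n\alpha+\tau^2)u\,\bigr].
\]
The factor $u$ is a positive multiple of $s-\tau$, and the bracket is a positive
multiple of $s-s_0$. \QED

\end{document}
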